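# Anti-Gravitation with Positive Energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** A nonlinear theory with an exchange symmetry between gravitating and anti-gravitating matter is constructed. Like masses attract and unlike masses repel, both with Newton's constant, and either kind of matter on its own obeys Einstein's equations exactly. The total energy and momentum satisfy $E\ge|P|$ at any field strength. For weak fields, and near strong-field solutions of General Relativity, gravity has two degrees of freedom, neither of them a ghost. The theory has a preferred time slicing. This is shown to be a necessary kind of price: in the linear regime of a Lorentz-invariant, exchange-symmetric theory without ghosts, repulsion requires the post-Newtonian parameter $\gamma$ to be below $3/4$.

*Keywords:* Negative gravitational mass, Positive energy theorem, Lorentz violation

## 1. Introduction

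Electric charge comes with two signs, and electrodynamics prefers neither. It is an old question whether gravity admits the same symmetry [1].

Hossenfelder [2] proposed doubling the matter fields, so that each particle has a partner with positive kinetic energy and opposite gravitational charge. Like charges should then attract and unlike charges repel. Her analysis does not bound the energy of the full system including gravity, nor does it count the degrees of freedom. Whether the symmetry can be realized in a healthy theory therefore remained open.

In this work such a theory is defined by a local action. For asymptotically flat fields it has four properties:

1. The total energy is positive, $E\ge|P|$, and vanishes only in the flat vacuum. No weak-field assumption is needed.
2. If only one kind of matter is present, the solutions are exactly those of General Relativity (GR) in maximal slicing. This includes strong fields and gravitational radiation.
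3. On a set of states that contains all weak fields and neighborhoods of strong GR solutions, only the two graviton polarizations propagate. Their kinetic and gradient energies are positive.
4. The Newtonian forces on the two kinds of matter are exactly opposite, and so are the leading deflections of their light. Outside a static spherical star of mass $m$, anti-gravitating particles follow geodesics of the exact Schwarzschild metric of mass $-m$.

The covariance of the original proposal was disputed in [3], and a bimetric version was given in [4]. Hohmann and Wohlfarth [5] excluded exactly opposite forces for a broad class of theories with two metrics. They obtained such forces with three or more metrics [6]. Repulsion also occurs for twin matter in bimetric MOND [7], in ghost-free bigravity outside the Vainshtein radius [8, 9], and in a recent theory with a flat background metric [10]. The consistency problems of bimetric negative-mass models are reviewed in [11]. To our knowledge, no earlier model combines opposite forces with either exact GR in each sector or a nonlinear positive energy theorem.

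Our tools are the conformal method of Lichnerowicz and York [12], and the equivalence of certain preferred-foliation theories with GR [13, 14]. The closest construction is that of De Felice and Mukohyama [15]. They couple dark matter to a rescaled lapse and spatial metric without adding degrees of freedom, and thereby weaken its gravity. The new step here is to split the Hamiltonian constraint into one equation for each source.

Section 2 defines the theory and Section 3 derives the four properties. Section 4 shows why Lorentz invariance must be given up and states the limits of the results. Section 5 concludes.

We set $c=16\pi G=1$, restoring $G$ in Newtonian formulas. The signature is $(-,+,+,+)$. The indices $a,b$ take the values $\pm$, and $I,J$ take the values $0,+,-$. Sums over them are always written out.

## 2. Definition of the Two Kinds of Matter

Space-time is $\mathbb R\times\mathbb R^3$ with a distinguished time $t$. Each slice carries a metric $h_{ij}$ and a conjugate momentum density $p^{ij}$. Indices are moved with $h$, and
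$$L=-\Delta_h+\tfrac18R_h$$
is the conformal Laplacian.

There are two copies of ordinary, minimally coupled matter. For lapse $N$, shift $\beta$ and spatial metric $q$, copy $a$ has the Hamiltonian $\int(N\mathcal H_a(q)+\beta^i\mathcal J_{ai})$. Here $\mathcal H_a=\sqrt q\,\rho_a$ contains no derivatives of $q$, and $\mathcal J_a$ is independent of $q$. The trace $\sigma_a$ of the spatial stress is given by $q_{ij}\,\partial\mathcal H_a/\partial q_{ij}=-\frac12\sqrt q\,\sigma_a$.

We assume the dominant energy condition for every $q$, so that
$$|\sigma_a|\le3\rho_a,\qquad|\mathcal J_a|_q\le\mathcal H_a .$$
Particles, gauge fields and scalars with nonnegative potential all qualify.

For a conformal factor $\psi>0$, define the sources
$$
s_0(\psi)=\frac{p^{ij}p_{ij}}{8\,\psi^7\det h},\qquad
s_a(\psi)=\frac{\mathcal H_a(\psi^4h)}{8\,\psi\sqrt h}=\frac18\rho_a\psi^5 . \tag{1}
$$
They are nonnegative. Their derivatives $d_I=-\partial s_I/\partial\psi$, taken at fixed canonical variables, obey
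$$
d_0=\frac{7s_0}{\psi},\qquad d_a=\frac18(\rho_a+2\sigma_a)\psi^4,\qquad |d_I|\le\frac{7s_I}{\psi}. \tag{2}
$$
In GR with matter $a$, the Hamiltonian constraint for the metric $\psi^4h$ on a maximal slice is $L\psi=s_0+s_a$.

We now give each source its own potential $\chi_I$, and build three conformal factors from these:
$$
\psi_I=\sum_JM_{IJ}\chi_J,\qquad
M=\begin{pmatrix}1&1&1\\1&1&-1\\1&-1&1\end{pmatrix}. \tag{3}
$$
From now on $s_I$ and $d_I$ are evaluated at $\psi_I$ unless another argument is shown. With multipliers $n_I$, $\beta^i$ and $\lambda$, the theory is defined by the Hamiltonian
$$
H=E+8\sum_I\int\sqrt h\;n_I\,(s_I-L\chi_I)
+\int\Big[\beta^i\Big(\sum_a\mathcal J_{ai}-2\nabla_jp^j{}_i\Big)+\lambda\,p^i{}_i\Big]. \tag{4}
$$
Here $E$ is the ADM surface integral of the metric $\psi_0^4h$.

The fields are smooth and have the usual fall-off [16]. The quantities $h-\delta$, $\chi_0-1$, $\chi_a$ and $n_I-1$ are $O(r^{-1})$, while $p=O(r^{-2})$ and $\rho_a,R_h=O(r^{-4})$. The multipliers $\beta$ and $\lambda$ vanish at infinity. We require $\psi_0>0$ everywhere, and $\psi_a>0$ on the support of matter $a$. Outside that support $s_a=0$.

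The Hamiltonian is symmetric under $+\leftrightarrow-$. The theory is also invariant under spatial diffeomorphisms and under the Weyl transformations
$$h\to\Omega^4h,\qquad p\to\Omega^{-4}p,\qquad(\chi_I,n_I)\to\Omega^{-1}(\chi_I,n_I),$$
with $\Omega\to1$ at infinity.

The matter terms in (4) are $(n_a/\psi_a)\mathcal H_a(\psi_a^4h)+\beta^i\mathcal J_{ai}$. Matter $a$ is therefore minimally coupled to the single metric
$$
g_a=-\Big(\frac{n_a}{\psi_a}\Big)^2dt^2+\psi_a^4\,h_{ij}(dx^i+\beta^idt)(dx^j+\beta^jdt). \tag{5}
$$
Its stress tensor is covariantly conserved with respect to $g_a$, and the equivalence principle holds within each sector.

Eliminating $p$ and $\lambda$ gives, up to surface terms, the action
$$
S=\int dt\,d^3x\sqrt h\Big[\frac{\psi_0^7}{n_0}A_{ij}A^{ij}+WR_h+8\sum_I\nabla n_I\cdot\nabla\chi_I\Big]+\sum_aS_{\rm matter}[g_a]. \tag{6}
$$
Here $W=\sum_In_I\chi_I$, and $A_{ij}$ is the traceless part of $\frac12(\dot h-\mathcal L_\beta h)_{ij}$.

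## 3. Properties of the Two Kinds of Matter

Varying $n_I$ and $\chi_I$ in (4) gives
$$L\chi_I=s_I, \tag{7}$$
$$Ln_I=-\sum_JM_{IJ}\,d_J\,n_J . \tag{8}$$
The surface terms from $\delta\chi_I$ cancel against $\delta E$, because $n_I\to1$ and $\psi_0=\sum_I\chi_I$. Combining Eqs. (7), we find
$$
L\psi_0=s_0+s_++s_-,\qquad L\psi_\pm=s_0\pm(s_+-s_-). \tag{9}
$$
Each kind of matter thus enters the constraint for the other kind's metric with a negative sign, as proposed in [2]. Both enter the constraint for $\psi_0$ with a positive sign.

We will use the following form of the maximum principle. Let $Q=-\Delta_h+V$, and suppose that some $f>0$ with $f\to1$ at infinity has $Qf\ge0$. If $Qw\ge0$ and $w$ has a nonnegative limit at infinity, then $w>0$ or $w\equiv0$. This is the strong maximum principle applied to $w/f$. In particular, a decaying solution of $Qw=0$ vanishes.

By (9), this applies to $L$ with $f=\psi_0$. Hence $\chi_0>0$ and $\chi_a\ge0$, so that
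$$\psi_\pm=\psi_0-2\chi_\mp\le\psi_0 .$$
It also follows that $L$ is invertible on decaying functions, and that the solution of $L\Omega=0$ with $\Omega\to1$ is positive. The Weyl transformation with this $\Omega$ sets $R_h=0$. In that gauge, let $\mathcal G=(-\Delta_h)^{-1}$ be the positive Green operator, and write $\chi_0=1+u_0$ and $\chi_a=u_a$. Then
$$
u_I=\mathcal G\,s_I,\qquad \psi_I=1+\sum_JM_{IJ}u_J,\qquad n_I=1-\sum_JM_{IJ}\,\mathcal G(d_Jn_J). \tag{10}
$$

**Energy.** On the constraint surface, $H=E$. In the gauge $R_h=0$, Gauss' law and (9) give
$$
E=m(h)+\int\Big(\frac{p^{ij}p_{ij}}{\sqrt h\,\psi_0^7}+\frac{\mathcal H_+}{\psi_+}+\frac{\mathcal H_-}{\psi_-}\Big), \tag{11}
$$
where $m(h)$ is the ADM mass of $h$.

We use the positive energy theorem [17] in two forms. Complete asymptotically flat data that satisfy Einstein's constraints with $\mu\ge|j|$ have $E\ge|P|$. A complete asymptotically flat metric with $R\ge0$ has $m\ge0$, with equality only for Euclidean space. By the second form, every term in (11) is nonnegative, and $E=0$ forces $h$ to be flat, $p=0$ and $\rho_\pm=0$.

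Now consider the data $q=\psi_0^4h$ and $\pi=\psi_0^{-4}p$. The momentum constraint is Weyl invariant for traceless $p$. Together with (9), this shows that $(q,\pi)$ satisfies Einstein's constraints with effective densities
$$
\mu=\sum_a\Big(\frac{\psi_a}{\psi_0}\Big)^5\rho_a,\qquad
|j|=\frac{|\mathcal J_++\mathcal J_-|_h}{\psi_0^8\sqrt h}\le\sum_a\Big(\frac{\psi_a}{\psi_0}\Big)^8\rho_a .
$$
Since $0<\psi_a\le\psi_0$ wherever $\rho_a\ne0$, we have $|j|\le\mu$. The ADM momentum $P$ of these data is the generator of translations.

*Thus every solution of the constraints has $E\ge|P|$, and $E=0$ only for the flat vacuum.* In particular, conservation of energy forbids the vacuum to decay into the two kinds of matter.

**One kind of matter.** Suppose that only $+$ matter is present, with positive lapse. Then $L\chi_-=0$, so $\chi_-=0$ and $\psi_+=\psi_0$. Equation (8) gives $L(n_+-n_0)=0$, so $n_+=n_0=:n$.

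Choose the Weyl gauge $\psi_0=1$. The second term of (4) becomes
$$\int n\Big(\frac{p^{ij}p_{ij}}{\sqrt h}+\mathcal H_+-\sqrt h\,R_h\Big).$$
This substitution commutes with varying $h$, $p$ and the matter fields, since those variations are taken at fixed $\chi_I$ and $n_I$. The term $(p^i{}_i)^2$ of the ADM Hamiltonian has vanishing first variation when $p^i{}_i=0$. The evolution is therefore the ADM evolution plus the flow generated by $\int\lambda\,p^i{}_i$.

The ADM evolution preserves the Hamiltonian constraint. The second flow acts on that constraint like the change $\delta\psi=\lambda\,\delta t/4$, so its preservation requires
$$(L+d_0+d_+)\lambda=0 .$$
By (8), the positive function $n$ solves the same equation. The maximum principle gives $\lambda=0$. Hence $g_+$ solves Einstein's equations, and its slices are maximal.

Conversely, take an asymptotically flat solution of GR with maximal slices $\mathbb R^3$, spatial metric $h$ and lapse $N>0$. The lapse equation of maximal slicing is
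$$\Delta N=\big[K_{ij}K^{ij}+\tfrac14(\rho_++\sigma_+)\big]N .$$
By (2) and the constraint $R_h=K_{ij}K^{ij}+\rho_+$, this is $(L+d_0+d_+)N=0$. Set
$$\chi_+=L^{-1}s_+,\qquad\chi_0=1-\chi_+,\qquad\chi_-=0,\qquad n_0=n_+=N,$$
and solve the linear equation (8) for $n_-$. All field equations then hold.

*Thus each sector on its own is exactly GR in maximal slicing.*

**Degrees of freedom.** Call a solution of the constraints and of (8) *regular* if all $n_I$ are positive and the linearization $1+\mathcal GdM$ of the equation for $u$ in (10) is invertible. Here $d=\mathrm{diag}(d_I)$, and the operator acts on triples of continuous functions that vanish at infinity. The operator $1+M\mathcal Gd$ in the equation for $n$ is then invertible as well, because $1+XY$ and $1+YX$ are invertible together. We exhibit two classes of regular states.

First, let $R_h=0$ and suppose that
$$
\epsilon:=\sup_x\;\mathcal G\sum_Is_I(1)\le\tfrac1{30}. \tag{12}
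$$
For slow matter, $2\epsilon$ is the largest Newtonian potential of all the masses counted positively. Use the norm $\|u\|=\sup_x\sum_I|u_I|$. On the ball $\|u\|\le1/20$ we have $|\psi_I-1|\le1/20$. Integrating the last inequality in (2) then gives
$$s_I\le1.44\,s_I(1),\qquad|d_I|\le11\,s_I(1).$$
The map $u\mapsto\mathcal Gs$ sends the ball into itself and has Lipschitz constant at most $11/30$. It has a unique fixed point there, at which the linearization is invertible. The Neumann series for $n$ gives $|n_I-1|\le11/19$. These states are regular.

Second, take a slice of any of the GR solutions above, however strong its field, with $\rho_++2\sigma_+\ge0$. The operator $\mathcal GdM$ is compact because $d=O(r^{-4})$, so invertibility follows if the kernel of $1+\mathcal GdM$ is trivial.

For an element $\delta u$ of that kernel, $d_-=0$ gives $\delta u_-=0$. The sum $\delta u_0+\delta u_+$ is then annihilated by $L+d_0+d_+$, so it vanishes by the maximum principle with $f=n$. Each $\delta u_I$ then vanishes. Furthermore, (8) gives
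$$L(n_--n)=2d_+n\ge0,$$
so $n_-\ge n>0$. The state is regular. By the implicit function theorem, so are all nearby states. These include states with a small amount of $-$ matter in any compact region where $\psi_->0$.

On regular states the Dirac analysis is short. The six fields $\chi_I,n_I$ have vanishing momenta, and preserving these six constraints gives (7) and (8). The bracket between the two sets of constraints is the Hessian of $H$ in $(\chi,n)$. Since $H$ is linear in $n$, this Hessian is block triangular, with off-diagonal blocks proportional to $L+dM$ and $L+Md$. Both blocks are invertible. The twelve constraints are therefore second class, and they eliminate $\chi_I$, $n_I$ and their momenta.

What remains is the functional $E[h,p,\text{matter}]$, together with the three momentum constraints and $p^i{}_i=0$. These four constraints generate spatial diffeomorphisms and Weyl transformations, which leave $E$ invariant. They are first class and conserved, and no further constraints arise. The gravitational field has $(12-2\cdot4)/2=2$ degrees of freedom.

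To find their signs, insert a transverse traceless wave $e_{ij}$ of large wave number into (6). Such a wave does not enter the elliptic equations with two derivatives, so the auxiliary fields respond only at lower order. The leading quadratic Lagrangian is
$$
\frac{\sqrt h}{4}\Big[\frac{\psi_0^7}{n_0}\,|\dot e-\mathcal L_\beta e|^2-W\,|\nabla e|^2\Big]. \tag{13}
$$
Both coefficients are positive, since $n_I>0$, $\chi_0>0$ and $\chi_a\ge0$.

*Thus on regular states gravity propagates two modes, with no ghost and no gradient instability.*

**Forces.** Consider slow matter with negligible stress, to first order in the densities. With $h$ flat, let
$$U_a(x)=G\int\frac{\rho_a(y)}{|x-y|}\,d^3y .$$
Equations (2) and (10) give $u_a=U_a/2$ and
$$\psi_\pm=1\pm\tfrac12(U_+-U_-),\qquad n_\pm=1\mp\tfrac12(U_+-U_-),\qquad n_0=1-\tfrac12(U_++U_-).$$
Then $W=1$ to this order, so (6) contains no source for $h$ and the flat choice is consistent. The metrics (5) become
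$$
g_\pm=-(1+2\Phi_\pm)\,dt^2+(1-2\Phi_\pm)\,d\mathbf x^2,\qquad
\Delta\Phi_\pm=\pm4\pi G\,(\rho_+-\rho_-). \tag{14}
$$
*Thus like masses attract and unlike masses repel with equal strength, and $\gamma=1$ both within and between the sectors.* All inertial masses are positive, so the runaway pair of [1] does not occur.

Three exact statements extend (14) beyond the linear regime.

First, take a static spherical star of $+$ matter with mass $m$. In isotropic coordinates $h$ is flat and $p=0$. Then $\chi_0=1$, and (10) gives $\psi_-=2-\psi_+$ and $n_-=2-n_+$. Outside the star, $\psi_+=1+Gm/2r$ and $n_+=1-Gm/2r$. Therefore
$$
g_-=-\Big(\frac{1+Gm/2r}{1-Gm/2r}\Big)^2dt^2+\Big(1-\frac{Gm}{2r}\Big)^4d\mathbf x^2 . \tag{15}
$$
This is the Schwarzschild metric of mass $-m$. In the exterior it is Buchdahl's reciprocal [18] of $g_+$.

Second, take any solution of the constraints with flat $h$, $p=0$ and matter for which $d_\pm\ge0$ at all $\psi$. Let $\bar u_+$ be the potential of the same $+$ matter when it is alone. The difference $w=u_+-\bar u_+$ obeys
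$$(-\Delta+\bar d)\,w=\bar d\,u_-,$$
where $\bar d\ge0$ is the mean of $d_+$ between the two conformal factors. Hence $w\ge0$, and the coefficient of $1/r$ in $w$ is nonnegative. The same holds with the sectors exchanged, so (11) gives
$$
E[+,-]\ge E[+]+E[-]. \tag{16}
$$
For such data the interaction energy of unlike matter is never negative, whatever the field strength.

Third, let both sectors contain dust at rest with the same arbitrary profile $\rho(x)$, and let $U$ be the Newtonian potential of one component. With $h$ flat and $p=\beta=\lambda=0$, Eqs. (10) are solved by
$$
u_0=0,\qquad u_\pm=U/2,\qquad \psi_\pm=n_\pm=1,\qquad n_0=1-U. \tag{17}
$$
Here $W=1$, and in each product $\nabla n_I\cdot\nabla\chi_I$ one factor vanishes. The action (6) is therefore stationary in $h$. Both $g_+$ and $g_-$ are Minkowskian, so the dust stays at rest. For $U<1$ this is an exact static solution with positive lapses. The gravitational force on matter is completely neutralized, yet the energy is $E=2\int\rho>0$.

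The proofs of properties 1 to 3 use only that $M$ is symmetric, with $M_{II}=M_{0I}=1$ and $|M_{ab}|\le1$. They therefore hold for any number of sectors and any such matrix. The Newtonian limit is then $\Delta\Phi_a=4\pi G\sum_bM_{ab}\rho_b$. In particular, the mutually repelling sectors of [6] can also be realized with positive energy.

## 4. Discussion

The mechanism is visible in the Newtonian limit. Relative to GR with both kinds of matter, the energy is raised by
$$2G\iint\frac{\rho_+(x)\,\rho_-(y)}{|x-y|}\,d^3x\,d^3y .$$
As a quadratic form this is indefinite, and propagating scalars that produced it would include a ghost. Here it comes from constraints, and it is positive because the densities are. The theorem of [5] does not apply, since our field equations involve a foliation and auxiliary fields in addition to the two metrics.

One may ask whether the same force law is possible with Lorentz invariance. Consider any Poincaré-invariant theory in which each sector couples linearly, through its conserved stress tensor, to a metric perturbation. Assume that the force arises from the exchange of particles of positive norm and masses $\mu\ge0$, in any number.

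Only massless helicity 2, massive spin 2 and spin 0 couple to a conserved symmetric tensor. Up to gauge, a particle with real couplings $c_a$ produces a perturbation of $g_a$ that is a positive multiple of $c_ac_b(\mu^2-\Box)^{-1}$ acting on
$$T_{\nu\kappa}-\tfrac12\eta_{\nu\kappa}T,\qquad T_{\nu\kappa}-\tfrac13\eta_{\nu\kappa}T,\qquad\eta_{\nu\kappa}T$$
in the three cases [19], where $T_{\nu\kappa}$ belongs to sector $b$. For static dust, the ratio of the spatial to the Newtonian potential is $1$, $\frac12$ and $-1$, respectively.

Write the static force at distance $r$, counted positive when attractive, as
$$F_{ab}=A_{ab}+B_{ab}+C_{ab},$$
with one term for each type of particle. Each term is a positive combination of the matrices $c_ac_b(1+\mu r)e^{-\mu r}/r^2$, and so is positive semidefinite. Defining $\gamma$ as the ratio of the gradients of the two potentials within a sector, we obtain
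$$(1-\gamma)F_{++}=\tfrac12B_{++}+2C_{++}.$$

Weinberg's soft theorem [20] states that a massless helicity-2 particle couples equally to all particles that scatter off one another. If the sectors interact at all, this gives $A_{+-}=A_{++}$. Positivity and exchange symmetry give $|B_{+-}|\le B_{++}$ and $|C_{+-}|\le C_{++}$. Therefore
$$
F_{+-}\;\ge\;F_{++}-2(B_{++}+C_{++})\;\ge\;(4\gamma-3)\,F_{++}. \tag{18}
$$

*Thus in a Lorentz-invariant theory of this kind, repulsion requires $\gamma<3/4$, and exactly opposite forces require $\gamma\le1/2$.* The bound is sharp. Linearized bigravity with equal Planck masses [8, 9] has $C=0$ and $B_{+-}=-B_{++}$, and saturates it at every distance.

If $\gamma=1$, then $B_{++}=C_{++}=0$, which forces $F_{+-}=F_{++}$ even without exchange symmetry. The limit (14) is therefore impossible in any theory that meets these assumptions. The argument concerns the linear regime and says nothing about regions with nonlinear screening.

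The theory also has a distinctive signature. Gravitational waves are attracted by both kinds of matter, while our light is repelled by $-$ matter. An anti-gravitating lens would deflect the two in opposite directions. The shift is common to both sectors, so the velocity-dependent forces between unlike bodies single out the preferred frame.

Our results have limits. Not every state is regular: in (17) the lapse $n_0$ reaches zero at $U=1$, and the metric (15) degenerates at the horizon radius $r=Gm/2$. The energy bound does not need regularity, but the count of degrees of freedom does. We have not proved that the Cauchy problem with both kinds of matter is well posed, or that regular states remain regular. The analysis is classical and asymptotically flat, so cosmology and radiative corrections are not treated.

## 5. Conclusions

We have constructed a theory with an exact symmetry between gravitating and anti-gravitating matter. Splitting the Hamiltonian constraint lets each kind of matter act as a negative source for the other, while both add positively to the conserved energy.

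The theory has exactly opposite Newtonian forces, reduces to GR in each sector, and obeys a nonlinear positive energy theorem. On regular states it has only the two usual gravitational modes. It needs a preferred time slicing, and the bound (18) shows that Lorentz-invariant exchange of positive-norm particles cannot reproduce its weak-field limit.

## References

[1] H. Bondi, Rev. Mod. Phys. 29 (1957) 423.

[2] S. Hossenfelder, Phys. Lett. B 636 (2006) 119, arXiv:gr-qc/0508013.

[3] J. Noldus and P. Van Esch, Phys. Lett. B 639 (2006) 667.

[4] S. Hossenfelder, Phys. Rev. D 78 (2008) 044015, arXiv:0807.2838; see also arXiv:0909.2094.

[5] M. Hohmann and M. N. R. Wohlfarth, Phys. Rev. D 80 (2009) 104011, arXiv:0908.3384.

[6] M. Hohmann and M. N. R. Wohlfarth, arXiv:1003.1379; arXiv:1007.4945.

[7] M. Milgrom, arXiv:1001.4444.

[8] S. F. Hassan and R. A. Rosen, JHEP 02 (2012) 126, arXiv:1109.3515.

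[9] K. Aoki and K. Maeda, arXiv:1409.0202.

[10] V. I. Tselyaev, arXiv:2603.28356.

[11] J.-P. Luminet, arXiv:2609.26834.

[12] A. Lichnerowicz, J. Math. Pures Appl. 23 (1944) 37; J. W. York, Phys. Rev. Lett. 28 (1972) 1082.

[13] J. Bellorín and A. Restuccia, arXiv:1004.0055; J. Bellorín, A. Restuccia and A. Sotomayor, arXiv:1302.1357.

[14] H. Gomes, S. Gryb and T. Koslowski, Class. Quantum Grav. 28 (2011) 045005.

[15] A. De Felice and S. Mukohyama, arXiv:2011.04188.

[16] T. Regge and C. Teitelboim, Ann. Phys. 88 (1974) 286.

[17] R. Schoen and S.-T. Yau, Commun. Math. Phys. 65 (1979) 45; 79 (1981) 231; E. Witten, Commun. Math. Phys. 80 (1981) 381.

[18] H. A. Buchdahl, Quart. J. Math. 5 (1954) 116.

[19] H. van Dam and M. Veltman, Nucl. Phys. B 22 (1970) 397.

[20] S. Weinberg, Phys. Rev. 135 (1964) B1049.
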